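\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A block matrix and the symplectic Lidskii theorem]
{A block matrix and a short proof of the symplectic Lidskii theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A18, 15A42, 15B48}
\keywords{Positive definite matrix, symplectic eigenvalue, block matrix,
monotonicity principle, majorisation, Lidskii's theorem}

\begin{abstract}
For real positive definite matrices $A$ and $B$ of order $2n,$ the symplectic
eigenvalues of $A+B,$ $A$ and $B$ are the positive eigenvalues of a single
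Hermitian matrix and of its two diagonal blocks. We use this observation to
give a short proof of the symplectic Lidskii theorem of Jain and Mishra.
The only eigenvalue inequality needed is Weyl's monotonicity principle.
In particular, the classical Lidskii theorem is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

Write $\mathbb{P}(2n)$ for the set of real positive definite matrices of order
$2n,$ and put
$$J=\begin{bmatrix}O&I_n\\-I_n&O\end{bmatrix}.$$
The real solutions $M$ of the equation $M^TJM=J$ are the {\it symplectic
matrices}. By {\it Williamson's theorem} \cite{w}, each $A$ in
$\mathbb{P}(2n)$ is brought by some symplectic $M$ to the form
\begin{equation}
M^TAM=\begin{bmatrix}D&O\\O&D\end{bmatrix},\qquad
D=\diag\left(d_1(A),\ldots,d_n(A)\right),\label{eqw}
\end{equation}
with $0<d_1(A)\le\cdots\le d_n(A).$ These numbers depend only on $A,$ and are
known as its {\it symplectic eigenvalues}.

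Several classical inequalities for sums of Hermitian matrices have symplectic
counterparts. Those of Ky Fan were carried over by Hiroshima \cite{h}, and
those of Weyl by Bhatia and Jain \cite{bj2}. Jain and Mishra \cite{jm} found
the counterpart of Lidskii's theorem: if $A,B\in\mathbb{P}(2n),$ then
\begin{equation}
\sum_{j=1}^{k}d_{i_j}(A+B)\ge\sum_{j=1}^{k}d_{i_j}(A)+\sum_{j=1}^{k}d_j(B)
\label{eql}
\end{equation}
whenever $1\le k\le n$ and $1\le i_1<\cdots<i_k\le n.$ This theorem is the
subject of the present paper.

The proof in \cite{jm} follows a piecewise analytic symplectic eigenbasis
along the segment $A+tB,$ integrates the derivatives of the symplectic
eigenvalues, and appeals to a theorem of \cite{bj} on doubly superstochastic
matrices. Jain \cite{j} gave a second proof by establishing a symplectic
Wielandt principle for chains of subspaces. A principle of this kind had
earlier been used by Foth \cite{f} to obtain Lidskii type inequalities for
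pseudo-Hermitian matrices. Paradan \cite{p} determined all the inequalities
between the symplectic eigenvalues of $A,$ $B$ and $A+B$ by means of convexity
theorems for moment maps.

The simplest proof known to us, and the one closest to ours, is the recent one
of Mishra \cite{m}. He attaches a Hermitian matrix of order $n$ to each element
of $\mathbb{P}(2n),$ and shows that its eigenvalues dominate the symplectic
eigenvalues. This is done by counting the negative eigenvalues of a pencil,
using Sylvester's law of inertia and Cauchy's interlacing theorem. (An
equivalent comparison occurs in work on the Bethe--Salpeter problem \cite{s}.)
He then passes to a symplectic eigenbasis of $A+B,$ and applies the classical
Lidskii theorem through a formula for directional derivatives.

We start instead from the Hermitian matrix
\begin{equation}
H=\begin{bmatrix}
\imath A^{1/2}JA^{1/2}&\imath A^{1/2}JB^{1/2}\\
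\imath B^{1/2}JA^{1/2}&\imath B^{1/2}JB^{1/2}
\end{bmatrix}.\label{eqh}
\end{equation}
Its positive eigenvalues are the numbers $d_j(A+B),$ and those of its diagonal
blocks are the $d_j(A)$ and the $d_j(B).$ As in \cite{m}, we pass to two
Hermitian matrices of order $n.$ But now the comparison with symplectic
eigenvalues is read off from the diagonal blocks of the trivial inequality
$H\le H_+,$ where $H_+$ is the positive part of $H.$ The inertia count, the
interlacing theorem, the symplectic change of basis and the derivatives all
become unnecessary. The proof ends with a truncation and a trace. This last
step is the device by which Li and Mathias \cite{lm} proved the classical
Lidskii theorem, and we give it in full.

Section 2 records the elementary facts that we use. Section 3 contains the
proof of \eqref{eql}, followed by a corollary and some remarks.

\section{Preliminaries}

The eigenvalues of a Hermitian matrix $P$ of order $m$ are written as
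$\lambda_1(P)\le\cdots\le\lambda_m(P).$ Eigenvalues are always listed with their
algebraic multiplicities, and $P\le Q$ means that $Q-P$ is positive
semidefinite. We need two textbook facts.
\begin{itemize}
\item[(a)] If $P,Q$ are Hermitian and $P\le Q,$ then
$\lambda_j(P)\le\lambda_j(Q)$ for every $j.$ This is Weyl's monotonicity
principle \cite[Corollary III.2.3]{b}.
\item[(b)] If $S$ is a $p\times q$ matrix and $T$ a $q\times p$ matrix, then
$ST$ and $TS$ have the same nonzero eigenvalues \cite[Theorem 1.3.22]{hj}.
\end{itemize}

For $R=A^{1/2},$ the next lemma is the usual description of symplectic
eigenvalues. We shall also apply it to a rectangular $R.$

\begin{lem}\label{lem1}
Let $A\in\mathbb{P}(2n),$ and let $R$ be a real $m\times2n$ matrix with
$R^TR=A.$ Then the nonzero eigenvalues of the Hermitian matrix $\imath RJR^T$
are $\pm d_1(A),\ldots,\pm d_n(A).$
\end{lem}

\begin{proof}
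By (b), they are the nonzero eigenvalues of $\imath JA.$ The matrix $M$ in
\eqref{eqw} satisfies $M^{-1}J=JM^T.$ Hence
$$M^{-1}(\imath JA)M=\imath JM^TAM
=\begin{bmatrix}O&\imath D\\-\imath D&O\end{bmatrix},$$
and the last matrix has eigenvalues $\pm d_1(A),\ldots,\pm d_n(A).$
\end{proof}

\section{The symplectic Lidskii theorem and related inequalities}

We first extract from the matrix \eqref{eqh} the information that we need.

\begin{prop}\label{prop1}
Let $A,B\in\mathbb{P}(2n).$ Then there are Hermitian matrices $X,Y$ of order
$n$ such that, for $j=1,\ldots,n,$
\begin{equation}
\lambda_j(X+Y)=d_j(A+B),\quad \lambda_j(X)\ge d_j(A),\quad
\lambda_j(Y)\ge d_j(B).\label{eqxy}
\end{equation}
\end{prop}

\begin{proof}
Let $R=\begin{bmatrix}A^{1/2}\\B^{1/2}\end{bmatrix}.$ Then $R^TR=A+B,$ and
$\imath RJR^T$ is the matrix $H$ in \eqref{eqh}. By Lemma \ref{lem1}, the
positive eigenvalues of $H$ are $d_1(A+B),\ldots,d_n(A+B).$ Choose
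corresponding orthogonal eigenvectors $z_1,\ldots,z_n,$ scaled so that
$\|z_j\|^2=d_j(A+B),$ and write
$$Z=\begin{bmatrix}z_1&\cdots&z_n\end{bmatrix}
=\begin{bmatrix}U\\V\end{bmatrix},$$
where $U$ and $V$ are $2n\times n.$ Put $X=U^*U$ and $Y=V^*V.$ Then
$$X+Y=Z^*Z=\diag\left(d_1(A+B),\ldots,d_n(A+B)\right).$$
The sum $ZZ^*=\sum_jz_jz_j^*$ is the spectral decomposition of $H$ with the
negative terms left out. So $H\le ZZ^*,$ and the top left blocks give
$\imath A^{1/2}JA^{1/2}\le UU^*.$ Using Lemma \ref{lem1}, (a) and (b) in turn,
we get
$$d_j(A)=\lambda_{n+j}(\imath A^{1/2}JA^{1/2})\le\lambda_{n+j}(UU^*)
=\lambda_j(X).$$
The bottom right blocks give $d_j(B)\le\lambda_j(Y)$ in the same way.
\end{proof}

For $x,y\in\mathbb{R}^n,$ the {\it supermajorisation} $x\prec^wy$ means that,
for each $k=1,\ldots,n,$ every sum of $k$ components of $x$ is at least the
sum of the $k$ smallest components of $y.$ With the notation
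$d^\uparrow(A)=(d_1(A),\ldots,d_n(A)),$ the theorem of Jain and Mishra reads as
follows.

\begin{thm}\label{thm1}
For all $A,B\in\mathbb{P}(2n)$ the inequalities \eqref{eql} hold; that is,
$$d^\uparrow(A+B)-d^\uparrow(A)\prec^wd^\uparrow(B).$$
\end{thm}

\begin{proof}
Fix $1\le i_1<\cdots<i_k\le n,$ take $X,Y$ as in Proposition \ref{prop1}, and
let $t=\lambda_k(Y).$ In the spectral decomposition of $Y,$ replace every
eigenvalue larger than $t$ by $t.$ The resulting matrix $Y_t$ satisfies
$Y_t\le Y$ and $Y_t\le tI_n.$ So, by (a) and \eqref{eqxy}, the numbers
$\delta_i=\lambda_i(X+Y_t)-\lambda_i(X)$ obey the two bounds
$$\delta_i\le d_i(A+B)-d_i(A)\qquad\textrm{and}\qquad\delta_i\le t.$$
Use the first bound for $i=i_1,\ldots,i_k,$ and the second for the other $n-k$
indices. This gives
\begin{align*}
\sum_{j=1}^{k}\bigl(d_{i_j}(A+B)-d_{i_j}(A)\bigr)+(n-k)t
&\ge\sum_{i=1}^{n}\delta_i=\tr Y_t\\
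&=\sum_{j=1}^{k}\lambda_j(Y)+(n-k)t.
\end{align*}
Since $\lambda_j(Y)\ge d_j(B),$ we obtain \eqref{eql}.
\end{proof}

The relations \eqref{eqxy} also transfer other inequalities. The next corollary
contains the necessity of Paradan's conditions \cite{p}; we do not address
their sufficiency.

\begin{cor}
Let $\alpha,\beta,\gamma$ be subsets of $\{1,\ldots,n\}$ such that
$$\sum_{j\in\gamma}\lambda_j(X+Y)\ge\sum_{j\in\alpha}\lambda_j(X)
+\sum_{j\in\beta}\lambda_j(Y)$$
for all Hermitian $X,Y$ of order $n.$ Then, for all $A,B\in\mathbb{P}(2n),$
$$\sum_{j\in\gamma}d_j(A+B)\ge\sum_{j\in\alpha}d_j(A)+\sum_{j\in\beta}d_j(B).$$
\end{cor}

\begin{proof}
Apply the hypothesis to the matrices in Proposition \ref{prop1}.
\end{proof}

\begin{rem}
The statement of Proposition \ref{prop1} is implicit in \cite{m}. Indeed, let
$M$ bring $A+B$ to the form \eqref{eqw}, and let
$$W=\frac{1}{\sqrt2}\,M\begin{bmatrix}I_n\\-\imath I_n\end{bmatrix}.$$
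Then $Z=RW$ is one possible choice in our proof. It gives $X=W^*AW$ and
$Y=W^*BW,$ the complex conjugates of the Hermitian matrices used there. What we
contribute is the derivation of \eqref{eqxy} from the block matrix \eqref{eqh}.
The passage from the diagonal blocks $UU^*,VV^*$ of a positive semidefinite
matrix to the sum $U^*U+V^*V$ is a standard device; see, for example,
\cite{bl}.
\end{rem}

\begin{rem}
Any proof of Theorem \ref{thm1} also proves the classical Lidskii theorem,
unless it quotes it. To see this, let $P=P_1+\imath P_2$ be a complex positive
definite matrix of order $n,$ with $P_1,P_2$ real. The map
$$P_1+\imath P_2\mapsto\begin{bmatrix}P_1&-P_2\\P_2&P_1\end{bmatrix}$$
respects sums, products and adjoints, and takes unitary matrices to symplectic
ones. So the symplectic eigenvalues of the image of $P$ are the eigenvalues of
$P.$ Thus \eqref{eql} contains Lidskii's inequalities for positive definite
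matrices and, on adding multiples of the identity, for all Hermitian matrices.
\end{rem}

\end{document}
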